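\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\pat}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}

\title{Periodic optimal control of a photobioreactor under sinusoidal daylight: the ten optimal harvesting patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximization of the daily biomass yield of a photobioreactor through a bounded dilution rate. Grognard, Akhmetzhanov and Bernard proved that three forms of optimal control are possible when growth is concave and the light is either on or off. We treat the light curve that this step function was meant to approximate. For general periodic light, and with concavity replaced by a single-peak condition, we first show that an optimal control is a monotone time change of the saturated singular control. Under log-concave daylight the reactor is then closed at most once a day, even with moderate photoinhibition. Under sinusoidal daylight, and for any increasing concave light response, the optimal control is unique, has at most five phases, and follows one of ten patterns. We prove that all ten occur with Monod kinetics. In particular, the three-form classification fails for sinusoidal daylight: with a large enough pump, harvesting is never maximal and stops before dusk.
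\end{abstract}

\section{Introduction}

An outdoor culture of microalgae grows by day and loses biomass through respiration at all hours. A dilute culture wastes light, while a dense one shades itself. The operator acts on this balance through the dilution rate, which is limited by the capacity of the pump, and looks for a daily cycle that harvests as much as possible.

Grognard, Akhmetzhanov and Bernard studied this problem in \cite{GAB12,GAB14}, following \cite{GAMB10}. They start from a light that varies as the square of a sinusoid. As this leads to computations that they consider intractable, they replace it with a step function. For a strictly concave growth law, their main result \cite[Theorem 1]{GAB12} is that the optimal control is bang-bang, bang-singular-bang, or constantly maximal. In all three cases the pump works at full rate at dusk. Our objective is to classify the optimal controls without the step approximation and, as far as possible, without concavity.

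Under constant light, the best biomass is the one for which growth balances respiration at the bottom of the reactor. This compensation condition is studied in \cite{Masci} and, with photoinhibition, in \cite{BL}. For raceways under varying light and temperature, near-optimal strategies were tested numerically in \cite{MT}. In economics, it has been known since Arrow \cite{Arrow} that an optimal path follows a moving singular path except on ``blocked intervals'', which surround the times where the singular control is inadmissible. Clark \cite{Clark} applied this idea to fisheries, and seasonal stocks are treated in \cite{FW,CS}. To our knowledge, no classification of the optimal controls of the photobioreactor has been proved for a continuous daylight curve.

We start from the idea of blocked intervals and turn it into a comparison principle, valid without concavity: the optimal control is obtained from an explicit reference control by skipping some times and dwelling on others (Theorem~\ref{th:time}). The classification then reduces to counting the zeros of an explicit function. This gives one harvesting window per day under log-concave light (Theorem~\ref{th:window}) and a list of ten patterns under sinusoidal light, none of which can be removed (Theorem~\ref{th:ten}).

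Section~\ref{sec:model} presents the model. Section~\ref{sec:general} deals with a general periodic environment and Section~\ref{sec:day} with daylight. In Section~\ref{sec:disc} we recover the three forms of \cite{GAB12} and discuss our hypotheses. The ten patterns are constructed in the appendix.

\section{A photobioreactor model with natural light}\label{sec:model}

\subsection{Growth and harvest}

Let $x$ be the biomass per unit area, $u$ the dilution rate and $r>0$ the respiration rate. The dynamics are
\begin{equation}\label{eq:x}
\dot x=F(t,x)-ux,\qquad F(t,x)=f(t,x)-rx .
\end{equation}
A pair $(x,u)$ is \emph{admissible} if $u:\R\to[0,\bar u]$ is measurable, $x\ge0$ solves \eqref{eq:x}, and both are $T$-periodic. As in \cite{GAB12}, we maximize the daily yield
\begin{equation}\label{eq:Y}
Y(x,u)=\int_0^Tux\dd t=\int_0^TF(t,x)\dd t
\end{equation}
over all admissible pairs. Controls that agree almost everywhere are identified.

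\begin{assumption}\label{a:reg}
The function $f$ is $T$-periodic and measurable in $t$, and $C^1$ in $x\ge0$. Both $f$ and $f_x$ are bounded, and $f(t,0)=0$. Some admissible pair has a positive yield.
\end{assumption}

Every admissible trajectory then satisfies
\begin{equation}\label{eq:bounds}
\max x\le \sup f/r,\qquad \max x\le e^{T\sup|f_x|}\min x .
\end{equation}
Instead of concavity, we ask that net growth have a single peak.

\begin{assumption}\label{a:peak}
There is a $T$-periodic set $\B$, made of finitely many bounded open intervals per period with disjoint closures, and a periodic, locally absolutely continuous function $x_\sigma:\B\to(0,\infty)$ with the following property. For $x>0$, $F_x(t,x)$ has the sign of $x_\sigma(t)-x$ if $t\in\B$, and is negative if $t\notin\B$.
\end{assumption}

We call the intervals of $\B$ \emph{bright}, their left ends \emph{dawns} and their right ends \emph{dusks}. The dilution rate that keeps the biomass on the peak is the \emph{singular control}
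\[
u_\sigma(t)=\frac{F(t,x_\sigma(t))-\dot x_\sigma(t)}{x_\sigma(t)},\qquad t\in\B .
\]
It need not lie in $[0,\bar u]$.

\subsection{Light attenuation}

Let $I(t)\ge0$ be the incident light and $\mu(I)$ the growth rate under light $I$. We choose the unit of biomass so that the attenuation coefficient is $1$. The Beer--Lambert law gives
\begin{equation}\label{eq:BL}
f(t,x)=\int_0^x\mu\big(I(t)e^{-\xi}\big)\dd\xi .
\end{equation}
The model of \cite{GAB12} corresponds to the Monod response $\mu(I)=\bar\mu I/(I+K_I)$.

\begin{assumption}\label{a:light}
The function $f$ is given by \eqref{eq:BL}, where $\mu\ge0$ is $C^1$ with $\mu(0)=0$, and $I(t)$ is continuous and $T$-periodic. There is $I_c>0$ such that $\mu(I)-r$ has the sign of $I-I_c$ for $0\le I\le\max I(t)$. The set $\{I(t)>I_c\}$ consists of one interval $(\alpha,\beta)$ per period, with $\beta-\alpha<T$. The function $\ell(t)=\ln(I(t)/I_c)$ is $C^1$ and concave on $[\alpha,\beta]$.
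\end{assumption}

The response $\mu$ may decrease at high light, provided that it stays above $r$. In that case $f$ is not concave in $x$. Still, $F_x=\mu(Ie^{-x})-r$, so Assumption~\ref{a:peak} holds with $x_\sigma=\ell$, which is the compensation condition. Set $G(s)=\int_0^s(\mu(I_ce^{\sigma})-r)\dd\sigma$, which is nonnegative for $s\le\max\ell$. Then
\begin{equation}\label{eq:G}
F(t,x)=G(\ell)-G(\ell-x)\ \text{ when }I(t)>0,\qquad u_\sigma=\frac{G(\ell)-\dot\ell}{\ell}\ \text{ on }(\alpha,\beta).
\end{equation}

\subsection{Sinusoidal daylight}

We say that the light is \emph{sinusoidal} if, with noon taken as the origin of time,
\begin{equation}\label{eq:sin}
I(t)=A(\cos\omega t-c)\quad\text{for }|t|\le\omega^{-1}\arccos c,\qquad A,\omega>0,\quad -1\le c<1,
\end{equation}
and $I=0$ during the rest of the period, which may have any length $N\ge0$. The squared sinusoid of \cite{GAB12} is the case $c=-1$, $\omega=4\pi/T$. The case $\omega=2\pi/T$ is the usual astronomical formula for a horizontal surface, at any latitude and season where the sun rises and sets. Differentiation gives
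\begin{equation}\label{eq:ell}
\dot\ell=-\frac{\omega\sin\omega t}{\cos\omega t-c},\qquad
\ddot\ell=-\frac{\omega^2(1-c\cos\omega t)}{(\cos\omega t-c)^2}<0 ,
\end{equation}
so $\ell$ is concave.

\section{Productivity optimization in a general periodic environment}\label{sec:general}

Assumptions~\ref{a:reg} and~\ref{a:peak} hold throughout this section.

\subsection{Maximum principle}

An optimal pair exists. Indeed, by \eqref{eq:bounds} a maximizing sequence has a subsequence along which $x$ converges uniformly and $u$ converges weakly, and \eqref{eq:x} and \eqref{eq:Y} pass to the limit. Its yield is positive, so $x>0$ and $u\not\equiv0$.

The maximum principle with periodic end conditions \cite[Chapter 6]{Vinter} provides $\lambda^0\in\{0,1\}$ and an absolutely continuous $T$-periodic function $\lambda$, not both zero. They satisfy $\dot\lambda=(u-F_x)\lambda-\lambda^0u$, and $u(t)$ maximizes $(\lambda^0-\lambda(t))w$ over $w\in[0,\bar u]$ for almost every $t$. From now on, $F$ and $F_x$ are evaluated along the trajectory unless arguments are shown.

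If $\lambda^0=0$, then $\lambda$ never vanishes, so $u$ is constantly $0$ or $\bar u$. Hence $u\equiv\bar u$. If $\lambda^0=1$, then $\psi=\lambda-1$ satisfies
\begin{equation}\label{eq:psi}
\dot\psi=(u-F_x)\psi-F_x,\qquad u=0\ \text{ on }\{\psi>0\},\qquad u=\bar u\ \text{ on }\{\psi<0\}.
\end{equation}
An \emph{extremal} is an admissible pair with $x>0$ for which \eqref{eq:psi} has a $T$-periodic solution. On $\B$, the gap $z=x-x_\sigma$ has the sign of $-F_x$ and satisfies
\begin{equation}\label{eq:z}
\dot z=p(t)z+(u_\sigma-u)x_\sigma ,
\end{equation}
where $p=\int_0^1F_x(t,x_\sigma+sz)\dd s-u$ is bounded.

\begin{lemma}\label{l:comp}
Along an extremal, the following hold.
\begin{itemize}
\item[(i)] At almost every $t$ with $\psi(t)=0$, we have $t\in\B$, $z=0$ and $u=u_\sigma$.
\item[(ii)] A bounded component $(a,b)$ of $\{\psi>0\}$ contains times arbitrarily close to $a$ with $F_x<0$, and times arbitrarily close to $b$ with $F_x>0$. It contains a dawn or a set of positive measure on which $u_\sigma<0$.
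\item[(iii)] A bounded component $(a,b)$ of $\{\psi<0\}$ contains times arbitrarily close to $a$ with $F_x>0$, and times arbitrarily close to $b$ with $F_x<0$. It contains a dusk or a set of positive measure on which $u_\sigma>\bar u$.
\end{itemize}
\end{lemma}

\begin{proof}
The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Thus $F_x=0$ almost everywhere on $\{\psi=0\}$, which means $t\in\B$ and $z=0$. The same fact applied to $z$ gives $u=u_\sigma$. This proves (i).

The derivative of $\psi\exp(-\int(u-F_x))$ has the sign of $-F_x$. This function vanishes at $a$ and $b$ and has the sign of $\psi$ in between, which gives the first assertions of (ii) and (iii).

In case (ii), take $s_1<s_2$ in $(a,b)$ with $F_x<0$ at $s_1$ and $F_x>0$ at $s_2$. Then $s_2\in\B$ and $z(s_2)<0$. If $[s_1,s_2]\not\subset\B$, this interval contains a dawn. Otherwise $z(s_1)>0$. Since $u=0$, equation \eqref{eq:z} would keep $z$ positive if $u_\sigma\ge0$ held almost everywhere on $[s_1,s_2]$.

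In case (iii), take $s_1<s_2$ with the opposite signs, so that $s_1\in\B$ and $z(s_1)<0$. If $[s_1,s_2]\not\subset\B$, it contains a dusk. Otherwise $z(s_2)>0$, which by \eqref{eq:z} is impossible if $u_\sigma\le\bar u=u$ almost everywhere on $[s_1,s_2]$.
\end{proof}

\subsection{Form of the optimal control}

We label a time \pat C (closed) if $u=0$, \pat S (singular) if $0<u<\bar u$, and \pat M (maximal) if $u=\bar u$. A \emph{phase} is a maximal interval on which the label is almost everywhere constant. If finitely many phases fill a period, their labels form a cyclic word, the \emph{pattern} of $u$. The three forms of \cite{GAB12} are \pat{CM}, \pat{CSM} and \pat M.

The \emph{reference control} is defined on the closure of $\B$ by
\[
v=0\ \text{ at dawns},\qquad v=\bar u\ \text{ at dusks},\qquad v=\min\{\bar u,\max\{0,u_\sigma\}\}\ \text{ on }\B .
\]
Its pattern is defined in the same way, except that each dawn counts as a \pat C and each dusk as an \pat M although they are single instants. It is computed from the data, without solving any differential equation.

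\begin{theorem}\label{th:time}
Under Assumptions~\ref{a:reg} and~\ref{a:peak}, an optimal control exists. For every optimal control $u\not\equiv\bar u$, there is a nondecreasing map $m:\R\to\R$ with $m(t+T)=m(t)+T$ such that
\[
u(t)=v(m(t))\quad\text{for almost every }t .
\]
If $v$ has finitely many phases per period, so does every optimal control, and its pattern is obtained from that of $v$ by deleting letters and merging equal neighbours.
\end{theorem}

\begin{proof}
An optimal pair with $u\not\equiv\bar u$ is an extremal. As $u\not\equiv0$ too, $\psi$ vanishes somewhere, and the components of $\{\psi\ne0\}$ are bounded. By Lemma~\ref{l:comp}, each of them contains a time at which $v$ equals the constant value taken by $u$ on that component. Choose these times periodically. Let $m$ send each component to its chosen time, and let $m(t)=t$ where $\psi(t)=0$. Then $m$ is nondecreasing, and $u=v\circ m$ almost everywhere by Lemma~\ref{l:comp}(i).

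The chosen times can avoid any prescribed null subset of $\B$, and the preimage of an interval under $m$ is an interval. This gives the last assertion when $u\not\equiv\bar u$. When $u\equiv\bar u$, keep only the letter of a dusk.
\end{proof}

\subsection{Uniqueness and continuity for concave growth}

We say that growth is \emph{concave} if $f(t,\cdot)$ is concave for every $t$ and strictly concave for $t\in\B$. This holds for \eqref{eq:BL} when $\mu'>0$. Every admissible pair with $x>0$ then satisfies
\begin{equation}\label{eq:int}
\int_0^TF_x\dd t<\int_0^T\frac Fx\dd t=\int_0^Tu\dd t<\int_0^TF_x(t,0)\dd t .
\end{equation}
Hence a positive yield requires
\begin{equation}\label{eq:viable}
\int_0^TF_x(t,0)\dd t>0 .
\end{equation}
Conversely, under \eqref{eq:viable} the period map of a small constant control sends small states up and large states down. It therefore has a positive fixed point.

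The next statement is a periodic form of Arrow's sufficiency argument \cite{SS}. For step light, uniqueness is announced without proof in \cite{GAB12}.

\begin{proposition}\label{p:unique}
If growth is concave, the optimal pair is unique and is the only extremal. Its costate is
\begin{equation}\label{eq:lam}
\lambda(t)=\Big(1-e^{-\int_0^T(u-F_x)}\Big)^{-1}\int_t^{t+T}u(s)\,e^{-\int_t^s(u-F_x)}\dd s>0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:int}, $\int_0^T(u-F_x)>0$. This excludes $\lambda^0=0$, so every optimal pair is an extremal. It also shows that \eqref{eq:lam} is the only periodic solution of the adjoint equation. The right-hand side is positive, since $u\equiv0$ would give $\lambda\equiv0$, contrary to \eqref{eq:psi}.

Let $(x,u)$ be an extremal and $(\tilde x,\tilde u)$ an admissible pair. Integrating the derivative of $\lambda(\tilde x-x)$ over a period yields
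\[
Y(x,u)-Y(\tilde x,\tilde u)=\int_0^T\lambda\big[F+F_x\,(\tilde x-x)-F(t,\tilde x)\big]\dd t+\int_0^T(1-\lambda)(u-\tilde u)\tilde x\dd t .
\]
Both integrands are nonnegative, so $(x,u)$ is optimal. If the yields are equal, then $\tilde x=x$ on $\B$, hence $\tilde u=u$ on $\B$ and $\tilde x>0$ everywhere. Outside $\B$ we have $\lambda\ne1$ almost everywhere, so $\tilde u=u$ there too. The two pairs coincide.
\end{proof}

The value $q=\lambda x$ of the standing biomass will be used several times. It satisfies
\begin{equation}\label{eq:q}
\dot q=\lambda(F-xF_x)-ux .
\end{equation}
For concave growth, $F-xF_x$ is nonnegative and nondecreasing in $x$.

\begin{lemma}\label{l:cont}
Let $(f_n,T_n,\bar u_n)$ and $(f,T,\bar u)$ define problems with concave growth and the same $r$. Suppose that $T_n\to T$, $\bar u_n\to\bar u$, and that $f_n$, $\partial_xf_n$ are uniformly bounded and converge locally uniformly to $f$, $f_x$. Then the optimal $x_n$ and $\lambda_n$ converge locally uniformly to $x$ and $\lambda$, and $u_n\to u$ weakly.

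Suppose moreover that the number of phases of $u_n$ is bounded, and that the total length of its singular phases within an interval $K$ tends to $0$. Then $u\in\{0,\bar u\}$ almost everywhere on $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, every subsequence has a further subsequence converging in this sense to an admissible pair. A fixed small constant control gives yields that are bounded below for large $n$, so the limit trajectory is positive. By \eqref{eq:int} and \eqref{eq:lam} the costates converge locally uniformly, and the switching rule in \eqref{eq:psi} passes to the limit. The limit is an extremal, hence the optimal pair. For the last assertion, extract a subsequence along which the ends of the phases converge.
\end{proof}

\section{Productivity optimization under daylight}\label{sec:day}

Assumptions~\ref{a:reg} and~\ref{a:light} hold throughout this section. Since $x_\sigma=\ell$ now vanishes at dawn and dusk, Lemma~\ref{l:comp} can be made more precise.

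\begin{lemma}\label{l:cross}
Along an extremal, a bounded component of $\{\psi>0\}$ contains a time $t_1$ with $x(t_1)=\ell(t_1)$ and $u_\sigma(t_1)\le0$. A bounded component of $\{\psi<0\}$ starts in a bright interval and contains a time $t_1$ of that interval with $x(t_1)=\ell(t_1)$ and $u_\sigma(t_1)\ge\bar u$. In both cases, the inequality on $u_\sigma$ is strict on a subset of the component of positive measure.
\end{lemma}

\begin{proof}
We have $z>0$ just after dawn and just before dusk. In the proof of Lemma~\ref{l:comp}, we may therefore move $s_1$ in case (ii), or $s_2$ in case (iii), so that $[s_1,s_2]\subset\B$. In case (iii), $0<x(a)\le\ell(a)$, so $a$ is bright, and we take $s_1$ in the same bright interval. Let $t_1$ be the first zero of $z$ after $s_1$. The function $z$ is $C^1$ there, and \eqref{eq:z} gives the inequality.
\end{proof}

\subsection{One harvesting window per day}

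\begin{theorem}\label{th:window}
Under Assumptions~\ref{a:reg} and~\ref{a:light}, every optimal control has the following properties.
\begin{itemize}
\item[(i)] Up to a null set, the reactor is closed during at most one interval per period.
\item[(ii)] If $\bar u$ is large enough, the pattern is \pat{CS}, and harvesting stops strictly before dusk.
\item[(iii)] If the light is sinusoidal and $\mu(I)-r\le\omega$ for $0\le I\le\max I(t)$, the pattern is one of \pat M, \pat{SM}, \pat{CS}, \pat{CM}, \pat{CSM}.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Concavity of $\ell$ gives $\dot\ell(\alpha)>0>\dot\ell(\beta)$, so $u_\sigma\to-\infty$ at $\alpha$ and $u_\sigma\to+\infty$ at $\beta$. The function $G(\ell)-\dot\ell$ increases strictly as long as $\dot\ell>0$, and is positive afterwards. It thus has a single zero $t_0$, and $v=0$ exactly on $[\alpha,t_0]$. We conclude by Theorem~\ref{th:time}.

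(ii) For $\bar u>\sup f_x$, the constant control $\bar u$ washes the reactor out. If an optimal control equals $\bar u$ on a set of positive measure, Lemmas~\ref{l:comp}(i) and~\ref{l:cross} then give a time with $x=\ell$ and $u_\sigma\ge\bar u$. At that time $\bar ux\le G(\ell)-\dot\ell\le C$, with $C$ independent of $\bar u$. By \eqref{eq:bounds} and \eqref{eq:Y}, the yield is $O(1/\bar u)$. This is impossible for large $\bar u$, because the optimal yield is positive and nondecreasing in $\bar u$. So there is no maximal phase. The reactor is closed outside $\B$, and (i) gives the pattern \pat{CS}. The singular phase ends before $\beta$ since $u_\sigma\to+\infty$ there.

(iii) From \eqref{eq:G},
\begin{equation}\label{eq:du}
\ell^2\dot u_\sigma=\dot\ell^2-\ell\ddot\ell+\dot\ell\,\big(\ell G'(\ell)-G(\ell)\big).
\end{equation}
Put $y=\cos\omega t$. Formula \eqref{eq:ell} and the identity $(1-cy)^2=(y-c)^2+(1-c^2)(1-y^2)$ give, away from noon,
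\begin{equation}\label{eq:nu}
\nu:=\frac{|\ddot\ell|}{|\dot\ell|}=\omega\left(\frac1{1-y^2}+\frac{1-c^2}{(y-c)^2}\right)^{1/2}\ge\omega .
\end{equation}
As $0\le G'\le\omega$ on $[0,\max\ell]$, we have $|\ell G'(\ell)-G(\ell)|\le\omega\ell$. Hence $\dot u_\sigma>0$ by \eqref{eq:du}, and the reference pattern is \pat{CSM}. Theorem~\ref{th:time} gives the list once we discard \pat C, which yields nothing, and \pat S, which is impossible outside $\B$.
\end{proof}

For the light of \cite{GAB12}, the condition in (iii) allows net growth rates up to $4\pi\approx12.6$ per day. It covers the species considered there, for which $\bar\mu=1.7$ per day.

\subsection{Synthesis: the ten possible optimal solutions}

We now remove every restriction on the growth rate.

\begin{theorem}\label{th:ten}
Let the light be sinusoidal, let $\mu$ be $C^1$ and concave with $\mu(0)=0$ and $\mu'>0$, and assume \eqref{eq:viable}. For every $\bar u>0$, the optimal control is unique and its pattern is one of
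\[
\begin{array}{ll}
\text{never closed:}&\pat M,\quad\pat{SM},\quad\pat{SMSM};\\[2pt]
\text{closed once:}&\pat{CS},\quad\pat{CM},\quad\pat{CSM},\quad\pat{CMS},\quad\pat{CSMS},\quad\pat{CMSM},\quad\pat{CSMSM}.
\end{array}
\]
Each of these ten patterns is optimal for some Monod response, some $r$ and $\bar u$, and a squared sinusoid ($c=-1$) followed by a night of positive length.
\end{theorem}

\begin{proof}
Assumptions~\ref{a:reg} and~\ref{a:light} hold, and uniqueness follows from Proposition~\ref{p:unique}. We count the zeros in $(\alpha,\beta)$ of
\begin{equation}\label{eq:W}
W=\ell\,(\bar u-u_\sigma)=\bar u\ell-G(\ell)+\dot\ell .
\end{equation}
Since $G$ is convex, $\ell G'(\ell)\ge G(\ell)$. By \eqref{eq:du}, $u_\sigma$ is therefore strictly increasing up to noon. In the afternoon,
\[
\dot W=-|\dot\ell|\,\big(\bar u+r-\mu(A(y-c))+\nu\big).
\]
By \eqref{eq:nu}, $\nu/\omega$ is the Euclidean norm of a vector with components $(1-y^2)^{-1/2}$ and $\sqrt{1-c^2}/(y-c)$. Both are nonnegative and convex in $y$, and the first is positive and strictly convex. Hence $\nu$ is strictly convex in $y$, and so is the whole bracket. The bracket tends to $+\infty$ at noon, and $y$ is monotone in the afternoon. It follows that after noon $W$ decreases, then increases, then decreases, where the last two stretches may be absent.

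If $W>0$ at noon, it is positive all morning. Otherwise it is negative on the first afternoon stretch. So the morning and that stretch together contain at most one zero, and $W$ has at most three zeros in all. It is positive near $\alpha$ and negative near $\beta$, and $u_\sigma$ changes sign only at $t_0$. The reference pattern is thus \pat{CSM} or \pat{CSMSM}. Deleting letters from \pat{CSMSM} and discarding \pat C and \pat S leaves the ten cyclic words above.

The last assertion is proved in the appendix.
\end{proof}

The longest pattern, \pat{CSMSM}, describes the following day.
\begin{enumerate}
\item The reactor is closed while the biomass catches up with the compensation level $\ell(t)$.
\item The biomass follows that level, with $u=u_\sigma$.
\item The pump saturates because production is too high.
\item Production declines and the biomass returns to the compensation level.
\item The pump saturates again because that level falls too fast in the evening.
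\end{enumerate}
The other nine patterns arise when some of these phases are absent.

\section{Discussion}\label{sec:disc}

\subsection{Step light}

Let $f(t,x)=f(x)$ by day and $f(t,x)=0$ by night, with a single-peaked $f(x)-rx$. Then $x_\sigma$ and $u_\sigma>0$ are constant, and the reference pattern is \pat{CSM} or \pat{CM}. The pattern \pat{SM} is impossible: it requires $u_\sigma<\bar u$, and a maximal phase that starts at $x_\sigma$ can then never return there. Without any concavity, Theorem~\ref{th:time} therefore leaves only \pat M, \pat{CM}, \pat{CSM} and \pat{CS}.

Suppose now that $f$ is strictly concave. By Lemma~\ref{l:comp}, a closed phase is a single component $(a,b)$ of $\{\psi>0\}$ and contains dawn. By \eqref{eq:q}, $q$ is nondecreasing on it and increases strictly by day, so $x(a)<x(b)$. This excludes \pat{CS}, and we recover the three forms of \cite{GAB12}.

The pattern that step light excludes is thus exactly the one that Theorem~\ref{th:window}(ii) selects for a large pump. Maximal harvesting at dusk is in that case a consequence of the step approximation.

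\subsection{Role of the hypotheses}

A single daily maximum of the light is not enough to bound the number of phases. Take a problem as in Theorem~\ref{th:ten} with pattern \pat{CS}, and an interval $K$ inside the singular phase on which $\dot\ell\neq0$. On $K$, replace $\ell$ with monotone $C^1$ staircases $\ell_n\to\ell$. Make the steps so steep that $u_\sigma$ leaves $[0,\bar u]$ in every subinterval of length $1/n$. Singular phases within $K$ then have length at most $1/n$. By Lemma~\ref{l:cont}, the number of phases tends to infinity.

Assumption~\ref{a:light} excludes photoinhibition so strong that $\mu$ falls below $r$ at noon, and we make no claim in that case. The examples of the appendix with two singular or two maximal phases use very fast growth, as Theorem~\ref{th:window}(iii) requires, and they use the length of the night as a parameter. We do not determine which patterns occur for a prescribed day length.

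\section{Conclusions}

The structure of the optimal dilution rate can be read from the singular control, for general periodic light and without concavity. Under log-concave daylight there is one harvesting window per day. Under sinusoidal daylight there are at most three phases when the net growth rate does not exceed $\omega$. For increasing concave light responses of any magnitude there are at most five, and the list of ten patterns is exact.

\appendix
\section{Proof that the ten patterns occur}

\subsection{A family of models}

For $k>0$, $N\ge0$ and $\Lambda$ larger than a suitable absolute constant, take
\[
r=k,\qquad \mu(I)=\frac{2kI}{1+I},\qquad T=\pi+N,\qquad
I(t)=\begin{cases}e^\Lambda\sin^2t,&0\le t\le\pi,\\ 0,&\pi\le t\le T.\end{cases}
\]
This light is sinusoidal with $c=-1$, $\omega=2$ and noon at $\pi/2$. We have $I_c=1$, $\ell=\Lambda+2\ln\sin t$ and $G=kg$, where
\[
g(s)=2\ln\cosh(s/2)=s-\kappa+2\ln(1+e^{-s}),\qquad\kappa=2\ln2 .
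\]
With $\ell=-\infty$ at night, $F_x=k\tanh((\ell-x)/2)$ and $|F_{xx}|\le k/2$. Condition \eqref{eq:viable} reads
\[
N<N^*:=\int_0^\pi\tanh(\ell/2)\dd t\in(0,\pi).
\]
By \eqref{eq:bounds}, $x\le2\ln(1+e^\Lambda)\le3\Lambda$. Along the optimal pair, $\dot\lambda=-\lambda F_x-\bar u(1-\lambda)^+$. It follows that
\begin{equation}\label{eq:lb}
\dot\lambda\le-\min\{F_x,\bar u\}\ \text{ when }\lambda\le1,\qquad\text{and}\qquad\lambda\ge\frac{\bar u}{\bar u+k}.
\end{equation}
For the second bound, note that $F_x\ge-k$, so $\lambda$ would decrease forever once below that value.

\subsection{The patterns \pat M, \pat{CS}, \pat{CSM} and \pat{CM}}

Fix $0<N<N^*$ and let $\bar u\to0$. Then $\int_0^TF/x=\int_0^Tu\to0$. By \eqref{eq:viable} and \eqref{eq:bounds}, $x$ stays away from $0$, and so does $\int_0^T(u-F_x)=\int_0^T(F/x-F_x)$. Formula \eqref{eq:lam} gives $\lambda=O(\bar u)$, so the pattern is \pat M.

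For large $\bar u$ the pattern is \pat{CS}, by Theorem~\ref{th:window}(ii). Take $k=1$, so that Theorem~\ref{th:window}(iii) applies, and let $u^*$ be the essential supremum of this optimal control. It remains optimal for $\bar u=u^*$. For $\bar u$ slightly below $u^*$, Lemma~\ref{l:cont} shows that there is still a closed phase and a singular phase. If the pattern were \pat{CS}, we would have $\psi\ge0$, and the pair would be an extremal for every larger bound. This contradicts uniqueness, so the pattern is \pat{CSM}.

Now fix any $k$ and $\bar u$, and let $N\uparrow N^*$. Then $x\to0$ uniformly, since a positive limit would contradict \eqref{eq:int}. A singular phase requires $x=\ell$ and $0\le u_\sigma\le\bar u$, and $\ell$ is bounded away from $0$ where these inequalities hold. Hence
\begin{equation}\label{eq:nosing}
\text{there is no singular phase when $N$ is close to $N^*$.}
\end{equation}
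The constant control $\bar u$ is then also excluded by \eqref{eq:int}, so the pattern is \pat{CM}.

\subsection{Fast growth}

For the six remaining patterns we take
\[
k\ge\Lambda^2,\qquad \bar u=\frac{G(\Lambda)+\gamma}{\Lambda},\qquad\gamma\in\{0,2\},
\]
so that $k/2\le\bar u\le k$. Let $K_1=[\pi/4,\pi/3]$ and $K_2=[2\pi/3,3\pi/4]$. On these intervals $\ln(4/3)\le\Lambda-\ell\le\ln2$ and $|\dot\ell|\le2$. Since $\kappa\ln(4/3)>1/3$, the function \eqref{eq:W} satisfies
\begin{equation}\label{eq:Wlow}
W\ge k\Big(\kappa\frac{\Lambda-\ell}{\Lambda}-2e^{-\ell}\Big)-2\ge\frac k{3\Lambda}\qquad\text{on }K_1\cup K_2 .
\end{equation}
At noon, $W=\gamma$ and $\dot W=-2$. Also $t_0<\pi/6$ and $\beta>5\pi/6$.

If $\gamma=2$, convexity of $G$ gives $W\ge2\ell/\Lambda-2/\sqrt3>0$ on $[\pi/2,2\pi/3]$. As $W(2\pi/3)>W(\pi/2)$, the first decreasing stretch of $W$ ends before $2\pi/3$. So $W$ has a single zero, and the reference pattern is \pat{CSM}.

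If $\gamma=0$, then $W$ has three zeros. Together with $t_0$, they cut $(\alpha,\beta)$ into intervals $J_1,\dots,J_5$ with reference labels $\pat C,\pat S,\pat M,\pat S,\pat M$. These satisfy
\[
J_2=(t_0,\pi/2)\supset K_1,\qquad J_3\subset(\pi/2,2\pi/3),\qquad J_4\supset K_2,\qquad J_5=(t^+,\beta).
\]
We say that \emph{letter $i$ is present} if the optimal control has the label of $J_i$ on a subset of $J_i$ of positive measure. By Lemmas~\ref{l:comp}(i) and~\ref{l:cross}, every phase contains such a subset. The optimal pattern is therefore the word formed by the present letters, with equal neighbours merged.

\medskip\noindent\textbf{Step 1: $u$ is not identically $\bar u$ on $K_1$, nor on $K_2$.}
Suppose that $u=\bar u$ on $K_i$, so that $\lambda\le1$ there. By \eqref{eq:G} and \eqref{eq:Wlow},
\[
\dot z=-W-G(-z)-\bar uz\le-\frac k{3\Lambda}-\bar uz .
\]
Initially $z\le3\Lambda$. Hence $z\le-1/(4\Lambda)$, and so $F_x\ge k/(9\Lambda)$, on the second half of $K_i$. By \eqref{eq:lb}, $\lambda$ decreases there by at least $\pi k/(216\Lambda)>1$. This contradicts $0<\lambda\le1$.

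\medskip\noindent\textbf{Step 2: the reactor does not close early.}
Let $s\in[t_0,\beta)$ satisfy $\psi(s)>0$ and $z(s)\ge0$. Since $u_\sigma\ge0$ on $[t_0,\beta)$, equations \eqref{eq:psi} and \eqref{eq:z} preserve both inequalities up to $\beta$. On $(s,\beta)$ we have $\lambda\ge1$ and $x\ge\ell$, so \eqref{eq:q} gives $\dot q\ge G(\ell)$. Moreover $q(s)\ge\ell(s)$, and $q$ is nondecreasing up to the end $b$ of this component of $\{\psi>0\}$. There $q(b)=x(b)\le\Lambda$, by Lemma~\ref{l:comp}(ii). Thus
\begin{equation}\label{eq:close}
\int_s^\beta G(\ell)\dd t\le\Lambda-\ell(s).
\end{equation}
This is false for $s\le3\pi/4$, because the integral over $[3\pi/4,5\pi/6]$ is of order $k\Lambda$.

By Lemma~\ref{l:comp}(ii), a component of $\{\psi>0\}$ that starts in $[t_0,\beta)$ contains such times $s$ arbitrarily close to its start. It therefore extends to $\beta$, and it cannot start in $[t_0,3\pi/4]$. So if $\psi\le0$ at some time of $[t_0,3\pi/4]$, then $\psi\le0$ from that time until $3\pi/4$. For $\gamma=0$, Step 1 and Lemma~\ref{l:comp}(i) now give:
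\begin{itemize}
\item[(a)] if $\psi(\pi/4)\le0$, letter 2 is present;
\item[(b)] if letter 2 is present, $\psi(\pi/2)\le0$;
\item[(c)] if $\psi(\pi/2)\le0$, letters 3 and 4 are present, and $\psi=z=0$ at some time of $K_2$.
\end{itemize}

\subsection{Short nights: the patterns \pat{SM} and \pat{SMSM}}

Let $N=0$. Suppose that $\bar x,\eta,\theta>0$ satisfy
\begin{equation}\label{eq:barrier}
F(t,\bar x)/\bar x-\bar u\ge\theta\ \text{ on }[\eta,\pi-\eta],\qquad\theta(\pi-2\eta)>4k\eta .
\end{equation}
On $[\eta,\pi-\eta]$, $\ln x$ then grows at rate at least $\theta$ whenever $x\le\bar x$. On $[-\eta,\eta]$, it decreases at rate at most $2k$. If $x(\pi-\eta)<\bar x$, then $x<\bar x$ on all of $[\eta,\pi-\eta]$, and $\ln x$ increases over a period, which is impossible. Consequently
\begin{equation}\label{eq:barrier2}
x(-\eta)\ge\bar x,\qquad x\ge\min\{\bar x,x(\eta)\}\ \text{ on }[\eta,\pi-\eta].
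\end{equation}

\medskip\noindent\textbf{Step 3: for $\gamma=0$ and $N=0$, letter 2 is present.}
Take $\bar x=1$ and $\eta=e^{-\Lambda/4}$. On $[\eta,\pi-\eta]$ we have $e^\ell\ge e^{\Lambda/2}/2$ and $F(t,1)\ge F_x(t,1)\ge k(1-2e^{1-\ell})$. Also $\bar u=k(1-\kappa/\Lambda+o(1/\Lambda))$, with $\kappa>1$. So \eqref{eq:barrier} holds with $\theta=k/\Lambda$, and $x\ge e^{-4k\eta}$ at all times.

If letter 2 were absent, (a) and Step 2 would give $\psi>0$ and $z<0$ on $[\pi/6,\pi/4]$. On that interval $\dot x/x\ge G(\ell)/\ell\ge k/2$. Hence $x(\pi/6)\le\Lambda e^{-k\pi/24}<e^{-4k\eta}$, a contradiction.

\medskip\noindent\textbf{Step 4: for $k=\Lambda^2$ and small $N\ge0$, the reactor is never closed.}
First let $N=0$, and take $\bar x=\Lambda-2\ln k-2$ and $\eta=1/k$. On $[\eta,\pi-\eta]$ we have $\ell\ge\bar x+1$. Since $g(1)\le1/4$,
\[
F(t,\bar x)\ge G(\bar x+1)-G(1)\ge k(\bar x-\kappa+3/4),\qquad\text{while}\qquad \bar u\bar x=k(\bar x-\kappa+o(1))
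\]
as $\Lambda\to\infty$. So \eqref{eq:barrier} holds with $\theta=k/(2\Lambda)$.

Next, $f=2k\ln\frac{1+e^\ell}{1+e^{\ell-x}}\ge2k(\min\{\ell,x\}-\ln2)$. For $|t|\le1/k$ and $x\le\bar x$, this gives
\[
\dot x\ge f-2kx\ge-2k\big((\bar x-\ell)^++\ln2\big)\ge-2k\big(-2\ln(k|t|)+\ln2\big).
\]
The integral of the right-hand side over $[-1/k,1/k]$ is $-8-4\ln2>-11$. By \eqref{eq:barrier2}, $x\ge\bar x-11$ at all times. By Lemma~\ref{l:cont}, $x\ge\bar x-12$ for small $N>0$.

If $\psi$ were positive somewhere, Lemma~\ref{l:cross} would give a time $t_1$ with $\ell(t_1)=x(t_1)\ge\bar x-12$ and $G(\ell(t_1))\le2\cot t_1$. The first relation implies $\sin t_1\ge e^{-7}/k$ and $G(\ell(t_1))\ge k\Lambda/2$. This contradicts the second for large $\Lambda$. Hence $\psi\le0$ everywhere.

\medskip
For $k=\Lambda^2$ and small $N>0$, the pattern is therefore \pat{SM} when $\gamma=2$, by Step 1. It is \pat{SMSM} when $\gamma=0$: letters 2, 3 and 4 are present by (a) and (c), and letter 5 is present because $\psi\le0$ on $J_5$.

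\subsection{The evening phase}

In this subsection $\gamma=0$, $0\le N<N^*$, and we assume that $\psi(\pi/2)\le0$.

\medskip\noindent\textbf{Step 5: for $k=\Lambda^2$, letter 5 is present.}
Otherwise $\psi>0$ almost everywhere on $J_5=(t^+,\beta)$, whereas $\psi(3\pi/4)\le0$. By Step 2, a single component of $\{\psi>0\}$ covers $J_5$, with $z\ge0$ there, and \eqref{eq:close} holds at $s=t^+$.

From $W(t^+)=0$ we get $2|\cot t^+|=\bar u\ell-G(\ell)\le\kappa k$, so $\pi-t^+\ge1/k$. The right-hand side of \eqref{eq:close} is thus at most $2\ln k+1=4\ln\Lambda+1$. On $[\pi-1/k,\pi-1/(2k)]$ we have $G(\ell)\ge k\Lambda/2$, so the left-hand side is at least $\Lambda/4$. This is a contradiction for large $\Lambda$.

\medskip\noindent\textbf{Step 6: for fixed $\Lambda$ and large $k$, letter 5 is absent.}
Here $C$ and $\varepsilon$ denote positive constants that depend only on $\Lambda$. Suppose that letter 5 is present. By (c) and Lemma~\ref{l:cross}, there is $t_1\in(2\pi/3,\beta)$ with $\lambda(t_1)<1$, $x(t_1)=\ell(t_1)$ and $W(t_1)\le0$. At that time
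\[
C\ge|\dot\ell|\ge k\ell\Big(\frac{g(\Lambda)}\Lambda-\frac{g(\ell)}\ell\Big)\ge\varepsilon k\ell ,
\]
so $q(t_1)\le x(t_1)=\ell(t_1)\le C/k$. We shift $t_1$ back by one period and follow the trajectory into the next day.

Choose $\alpha'\in(\alpha,\pi/4)$ with $\int_0^{\alpha'}\tanh(\ell/2)\dd t\le0$, and put $\delta=\ell(\alpha')/2$. We have $\dot x/x\le k\tanh(\ell/2)$. This bound is at most $C$ from $t_1$ to dusk, and is nonpositive from dusk to dawn. Hence $x\le C/k$ on $[t_1,\alpha']$.

Let $\tau$ be the first time after $\alpha'$ at which $x=\delta$. As $\ell\ge2\delta$ on $[\alpha',3\pi/4]$, (c) gives $\tau\le3\pi/4$. On $[\alpha',\tau]$ we thus have $F/x\ge F_x\ge\varepsilon k$. By \eqref{eq:lb}, the time spent in $[\alpha',\tau]$ with $\lambda\le1$ is at most $C/k$, so $\int_{\alpha'}^\tau u\dd t\le C$. It follows that $x(t)\le Ce^{-\varepsilon k(\tau-t)}$ on $[\alpha',\tau]$. Altogether,
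\[
k\int_{t_1}^\tau x\dd t\le C .
\]
Since $F-xF_x\le kx^2/4$, equation \eqref{eq:q} gives $\dot q\le kxq/4$. Hence $q(\tau)\le Cq(t_1)\le C/k$. But $q(\tau)\ge\delta/3$ by \eqref{eq:lb}. This is a contradiction for large $k$, uniformly in $N$.

\subsection{The patterns \pat{CSMSM}, \pat{CMSM}, \pat{CSMS} and \pat{CMS}}

Let $\gamma=0$, choose $(\Lambda,k)$ as in Step 5 or as in Step 6, and let $N$ vary. The intervals $J_i$ do not depend on $N$. By Lemma~\ref{l:cont}, the set of $N\in[0,N^*)$ for which letter 2 is absent is relatively closed. It is nonempty by \eqref{eq:nosing} and does not contain $0$ by Step 3. Let $N_1>0$ be its smallest element.

By (b) and continuity, $\psi(\pi/2)\le0$ for all $N\le N_1$. For these $N$, letters 3 and 4 are present by (c). Letter 5 is present with the parameters of Step 5, and absent with those of Step 6.

At $N=N_1$ we have $\psi(\pi/4)>0$ by (a), and this persists for $N$ slightly smaller. Letter 1 is then present, by Lemma~\ref{l:cross}. The optimal patterns are therefore
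\[
\begin{array}{l|cc}
&N\text{ slightly below }N_1&N=N_1\\ \hline
\text{parameters of Step 5}&\pat{CSMSM}&\pat{CMSM}\\
\text{parameters of Step 6}&\pat{CSMS}&\pat{CMS}
\end{array}
\]
All ten patterns have now been obtained with $N>0$, which completes the proof of Theorem~\ref{th:ten}.\hfill$\Box$

\end{document}
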